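\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath, amsfonts, amssymb, enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\ee}{\mathbb{E}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\bh}{\hat{\beta}}
\newcommand{\bcv}{\hat{\beta}^{\textup{CV}}}
\newcommand{\hk}{\hat{K}}
\newcommand{\hm}{\hat{\mu}'}
\newcommand{\hmu}{\hat{\mu}}

\numberwithin{equation}{section}

\usepackage{hyperref}

\begin{document}
\title[A short proof for cross-validated Lasso]{A short proof of the prediction error bound for cross-validated Lasso}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chatterjee and Jafarov bounded the prediction error of the Lasso, for an arbitrary design matrix, when the tuning parameter is selected by a form of 2-fold cross-validation. We give a short, self-contained proof of their theorem, with smaller constants and no remainder term. Earlier arguments need separate risk bounds for the Lasso on the full sample and on each half. Ours needs none of these. It rests on one deterministic inequality, obtained by comparing the validation error with the training error. The two terms in that inequality are then estimated by the same elementary maximal inequality.
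\end{abstract}

\maketitle

\section{Introduction}
The Lasso of Tibshirani \cite{tibs96} estimates the coefficients of a linear model when there may be many more variables than observations. The model is
\begin{equation}\label{lin}
Y = X\beta^* + \ve\, ,
\end{equation}
where $X=(x_{ij})$ is a non-random $n\times p$ matrix with rows $x_1,\ldots,x_n$, the vector $\beta^*\in\rr^p$ is unknown, and $\ve$ has independent $N(0,\sigma^2)$ coordinates. Write $y_i$ for the coordinates of $Y$, $\|\cdot\|$ for the Euclidean norm and $|\cdot|_q$ for the $\ell^q$ norm. In its primal form, the Lasso is least squares over the ball $|\beta|_1\le K$. In its dual form, the constraint is replaced by a penalty.

For a well chosen deterministic $K$, the prediction error is small under very weak conditions on $X$; see Greenshtein and Ritov \cite{gr} and Chatterjee \cite{chatterjee13}. In applications, however, the tuning parameter is usually found by cross-validation. For random designs, this has been studied by Homrighausen and McDonald \cite{hm17} and by Chetverikov, Liao and Chernozhukov \cite{clc21}, among others. Chatterjee and Jafarov \cite{cj15} proposed a variant of 2-fold cross-validation and proved an explicit error bound for it, valid for every fixed design. That theorem is the subject of this paper.

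The proof in \cite{cj15} is assembled from four estimates:
\begin{enumerate}[(a)]
\item a risk bound for the full-sample Lasso at a fixed $K$;
\item a risk bound for the half-sample Lasso on the half where it was fitted;
\item a uniform comparison of the two halves, which carries (b) over to the other half;
\item a bound on the cost of selecting $K$, proved by truncating the list of candidates and controlling the exceptional event through a large deviation estimate and a moment computation.
\end{enumerate}
The closest later work is that of Chaudhuri and Chatterjee \cite{cc23}, who developed the procedure into a general framework and applied it to several estimators, including the dual Lasso. Their general theorem \cite[Section 2]{cc23} is an oracle inequality that takes the place of (d), with no restriction on the size of the candidates. Its right-hand side contains the error of the full-sample estimator and the out-of-sample errors of the subsample estimators. The work of (a), (b) and (c) therefore remains to be done after it is applied.

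Our aim is to show that (a) and (b) can be dropped altogether, together with the truncation in (d). The reason is a cancellation. The squared error of the full-sample Lasso is at most $\|\ve\|^2$ minus its training error. The squared error of the cross-validated predictions equals their validation error minus $\|\ve\|^2$, plus a cross term. When the two are added, $\|\ve\|^2$ disappears. What remains, apart from the cross term, is validation error minus training error, and this is at most a single sum of random signs. The resulting inequality, Lemma \ref{key}, appears to be new.

The other ingredients are borrowed. From \cite{cj15} we keep the triangle inequality that handles the final refitting, the encoding of the split by random signs, and the comparison with the candidate $K=0$. The Pythagorean inequality for convex sets is classical, and its penalized analogue is used in \cite{clc21} to compare full-sample and subsample fits. The cross term is the one behind Efron's covariance penalty \cite{efron04}. The maximal inequality in the Appendix is a special case of a bound of Russo and Zou \cite{rz20}. We prove it by the exponential moment method, in the `offset' form of Liang, Rakhlin and Sridharan \cite{lrs15}.

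\section{Main result}\label{mainsec}
The estimator of \cite{cj15} is constructed as follows.
\begin{enumerate}[1.]
\item Form a set $I\subseteq\{1,\ldots,n\}$ by tossing a fair coin for each index, independently of each other and of $\ve$. Put
\[
R_1(\beta) := \sum_{i\in I}(y_i-x_i\beta)^2\, ,\qquad R_2(\beta) := \sum_{i\in I^c}(y_i-x_i\beta)^2\, .
\]
\item For $K\ge0$, let $\bh^{(K,1)}$, $\bh^{(K,2)}$ and $\bh^{(K)}$ minimize $R_1$, $R_2$ and $R_1+R_2$, respectively, over $|\beta|_1\le K$. Ties are broken by a fixed rule, so that each fit depends only on its own part of the data. The minimizer of an empty sum is taken to be $0$.
\item The user supplies a mesh $\delta>0$ and integers $N_1,N_2\ge 0$. Here $N_1$ may depend on $(y_i,x_i)_{i\in I^c}$, and $N_2$ on $(y_i,x_i)_{i\in I}$.
\item Let $\hk_1$ minimize $R_1(\bh^{(K,2)})$ over $K\in\{0,\delta,\ldots,N_1\delta\}$, and let $\hk_2$ minimize $R_2(\bh^{(K,1)})$ over $K\in\{0,\delta,\ldots,N_2\delta\}$.
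\item Collect the cross-validated predictions in a vector $\hm$, by setting $\hm_i := x_i\bh^{(\hk_1,2)}$ for $i\in I$ and $\hm_i := x_i\bh^{(\hk_2,1)}$ for $i\in I^c$.
\item Output $\bcv := \bh^{(\hk)}$, where $\hk$ minimizes $\|\hm-X\bh^{(K)}\|$ over $K\ge0$.
\end{enumerate}
Let $A$ be the event that $N_1\delta\ge|\beta^*|_1$ and $N_2\delta\ge|\beta^*|_1$, and abbreviate $\ee(U1_A)$ to $\ee(U;A)$. The result below is Theorem 2.1 of \cite{cj15}, in a slightly sharper form.

\begin{thm}\label{mainthm}
In the model \eqref{lin}, let $L:=|\beta^*|_1+\delta$ and
\[
M := \max_{1\le j\le p}\frac1n\sum_{i=1}^n x_{ij}^4\, ,\quad l_1:=\ee\log(N_1+1)\, ,\quad l_2:=\ee\log(N_2+1)\, .
\]
Then
\[
\ee\biggl(\frac{\|X\beta^*-X\bcv\|^2}{n};\, A\biggr)\le C_1\frac{\sqrt{l_1}+\sqrt{l_2}}{\sqrt n}+C_2\sqrt{\frac{\log(2p)}{n}}\, ,
\]
where
\[
C_1 = 15(4\sigma^4+2L^2M^{1/2}\sigma^2)^{1/2}\, ,\qquad C_2 = 80L^2M^{1/2}+53LM^{1/4}\sigma\, .
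\]
\end{thm}

\noindent{\it \underline{Remarks}}
\begin{enumerate}[1.]
\item The statement in \cite{cj15} has $16$, $96$ and $57$ in place of $15$, $80$ and $53$, and has an additional positive term $E_n$, exponentially small in $n$, on the right. It is therefore implied by Theorem \ref{mainthm} for all values of the parameters. The same goes for the results on error variance estimation that are deduced from it in \cite[Section 3]{cj15}.
\item The factor $2$ in inequality (4.1) of \cite{cj15} seems to have been lost when the estimates there were added up. Restoring it would double the constant $C_1$ and the term $E_n$ of that paper. Theorem \ref{mainthm} shows that the bound is nevertheless correct as printed.
\end{enumerate}

The same proof shows that the cost of selection may be taken to be of order $(l_1+l_2)/n$, which is the order found in \cite{cc23}. This is not needed for Theorem \ref{mainthm}.

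\begin{cor}\label{fast}
In the setting of Theorem \ref{mainthm},
\[
\ee\biggl(\frac{\|X\beta^*-X\bcv\|^2}{n};\, A\biggr)\le 80\sigma^2\,\frac{l_1+l_2}{n}+2C_2\sqrt{\frac{\log(2p)}{n}}\, .
\]
\end{cor}

Section \ref{proofsec} contains the proof of the theorem, and Section \ref{corsec} that of the corollary.

\section{Proof of Theorem \ref{mainthm}}\label{proofsec}
Let $\mu^*:=X\beta^*$ and $\hmu:=X\bcv$. Let $K_0$ be the least integer multiple of $\delta$ with $K_0\ge|\beta^*|_1$. Then $K_0\le L$, and on the event $A$ both grids in Step 4 contain $K_0$. Denote the three Lasso fits at this radius by
\[
b:=\bh^{(K_0)}\, ,\qquad b_1:=\bh^{(K_0,1)}\, ,\qquad b_2:=\bh^{(K_0,2)}\, .
\]
Put $\eta_i:=1$ for $i\in I$ and $\eta_i:=-1$ for $i\in I^c$, and define
\[
Z := \max_{|u|_1\le L,\ |v|_1\le L}\ \sum_{i=1}^n\eta_i\,(x_iu)(y_i-x_iv)\, .
\]
The choice $u=0$ shows that $Z\ge0$. The following lemma involves no probability.

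\begin{lmm}\label{key}
On the event $A$,
\[
\frac15\|\hmu-\mu^*\|^2\ \le\ \|\hm-\mu^*\|^2+\|Xb-\mu^*\|^2\ \le\ 2\ve\cdot(\hm-\mu^*)+4Z\, .
\]
\end{lmm}
\begin{proof}
By Step 6, $\|\hmu-\hm\|\le\|Xb-\hm\|$. Hence $\|\hmu-\mu^*\|\le2\|\hm-\mu^*\|+\|Xb-\mu^*\|$, and the first inequality follows from $(2s+t)^2\le5(s^2+t^2)$.

The vector $Xb$ is the point nearest to $Y$ in a convex set that contains $\mu^*$, so $(Y-Xb)\cdot(\mu^*-Xb)\le0$. This gives the first of the two relations below, and the second is an identity:
\begin{align*}
\|Xb-\mu^*\|^2&\le\|\ve\|^2-\|Y-Xb\|^2\, ,\\
\|\hm-\mu^*\|^2&=\|Y-\hm\|^2-\|\ve\|^2+2\ve\cdot(\hm-\mu^*)\, .
\end{align*}
Adding them, we see that it is enough to bound $\|Y-\hm\|^2-\|Y-Xb\|^2$ by $4Z$. Steps 4 and 2 give, respectively,
\[
\|Y-\hm\|^2\le R_1(b_2)+R_2(b_1)\, ,\qquad \|Y-Xb\|^2\ge R_1(b_1)+R_2(b_2)\, .
\]
Therefore
\begin{align*}
\|Y-\hm\|^2-\|Y-Xb\|^2&\le\sum_{i=1}^n\eta_i\bigl((y_i-x_ib_2)^2-(y_i-x_ib_1)^2\bigr)\\
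&=4\sum_{i=1}^n\eta_i\Bigl(x_i\frac{b_1-b_2}{2}\Bigr)\Bigl(y_i-x_i\frac{b_1+b_2}{2}\Bigr)\le4Z\, .\qedhere
\end{align*}
\end{proof}

It remains to apply Lemma \ref{app} of the Appendix once to each of the two terms.

\begin{proof}[Proof of Theorem \ref{mainthm}]
We may assume that $l_1$ and $l_2$ are finite. Each column of $X$ has $\ell^4$ norm at most $(nM)^{1/4}$, so
\begin{equation}\label{four}
|X\beta|_4\le L(nM)^{1/4}\quad\text{whenever }|\beta|_1\le L\, .
\end{equation}
In particular, $\|\mu^*\|^2\le n^{1/2}|\mu^*|_4^2\le nL^2M^{1/2}$.

The sum that defines $Z$ is affine in each of $u$ and $v$, so its maximum is attained when both are among the $2p$ vertices of the $\ell^1$ ball. Thus $Z=\eta\cdot W$, where $W$ is one of $(2p)^2$ vectors of the form $((x_iu)(y_i-x_iv))_{i\le n}$. By the Cauchy--Schwarz inequality and \eqref{four},
\[
\|W\|\le|Xu|_4\,|Y-Xv|_4\le L(nM)^{1/4}\bigl(|\ve|_4+2L(nM)^{1/4}\bigr)\, .
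\]
Given $\ve$, these $(2p)^2$ vectors are fixed and the $\eta_i$ are independent uniform signs. Apply Lemma \ref{app} conditionally on $\ve$, and then use $\ee|\ve|_4\le(\ee|\ve|_4^4)^{1/4}=(3n)^{1/4}\sigma$, to get
\begin{equation}\label{zbd}
\ee(Z)\le2\sqrt{n\log(2p)}\,\bigl(3^{1/4}LM^{1/4}\sigma+2L^2M^{1/2}\bigr)\, .
\end{equation}

For the cross term, let a subscript $I$ denote restriction to the coordinates in $I$, and put $V_1:=1_A(\hm-\mu^*)_I$. Since $K=0$ competes in Step 4, we have $\|(Y-\hm)_I\|\le\|Y_I\|$, and so $\|V_1\|\le\|Y_I\|+\|\ve_I\|$. Each index lies in $I$ with probability $1/2$, whence
\begin{equation}\label{crude}
\ee\|V_1\|^2\le\ee\|Y\|^2+\ee\|\ve\|^2\le n(2\sigma^2+L^2M^{1/2})\, .
\end{equation}
Now condition on $I$ and $Y_{I^c}$. This fixes $N_1$ and all the fits $\bh^{(K,2)}$, while the coordinates of $\ve_I$ remain independent $N(0,\sigma^2)$. The vector $V_1$ is either zero or one of $N_1+1$ fixed vectors. If $N_1=0$ it is always zero, because then $\hm_I=0$ and $A$ forces $\beta^*=0$. In all cases, $V_1$ has at most $(N_1+1)^2$ possible values. Applying Lemma \ref{app} conditionally, and then averaging with the Cauchy--Schwarz inequality, we get
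\begin{equation}\label{vbd}
\ee(\ve_I\cdot V_1)\le2\sigma\bigl(l_1\,\ee\|V_1\|^2\bigr)^{1/2}\, .
\end{equation}
In the same way, \eqref{crude} and \eqref{vbd} hold for $V_2:=1_A(\hm-\mu^*)_{I^c}$, with $I^c$ and $l_2$ in place of $I$ and $l_1$.

Since $Z\ge0$, Lemma \ref{key} now gives
\begin{align*}
\ee(\|\hmu-\mu^*\|^2;A)&\le10\,\ee(\ve_I\cdot V_1)+10\,\ee(\ve_{I^c}\cdot V_2)+20\,\ee(Z)\\
&\le10\sqrt2\,(4\sigma^4+2L^2M^{1/2}\sigma^2)^{1/2}\bigl(\sqrt{nl_1}+\sqrt{nl_2}\bigr)\\
&\qquad+\bigl(80L^2M^{1/2}+40\cdot3^{1/4}LM^{1/4}\sigma\bigr)\sqrt{n\log(2p)}\, .
\end{align*}
Divide by $n$, and note that $10\sqrt2<15$ and $40\cdot3^{1/4}<53$.
\end{proof}

\section{Proof of Corollary \ref{fast}}\label{corsec}
Assume again that $l_1$ and $l_2$ are finite, and let
\[
T:=\ee(\|\hm-\mu^*\|^2+\|Xb-\mu^*\|^2;A)\, .
\]
This is finite, by \eqref{crude} and the inequality $\|Xb-\mu^*\|\le\|\ve\|$. Since $\ee\|V_1\|^2+\ee\|V_2\|^2\le T$, Lemma \ref{key} and \eqref{vbd} give
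\[
T\le4\sigma\sqrt{(l_1+l_2)T}+4\,\ee(Z)\le\frac T2+8\sigma^2(l_1+l_2)+4\,\ee(Z)\, .
\]
Consequently $\ee(\|\hmu-\mu^*\|^2;A)\le5T\le80\sigma^2(l_1+l_2)+40\,\ee(Z)$, and the corollary follows from \eqref{zbd}.\qed

\appendix
\setcounter{section}{1}
\setcounter{thm}{0}
\setcounter{equation}{0}
\section*{Appendix}
Here is the maximal inequality used above. It is known \cite{lrs15, rz20}. It differs from the textbook bound only in having the mean square length of the selected vector in place of the largest squared length in the list.

\begin{lmm}\label{app}
Let $\xi$ be a random vector whose coordinates are independent, and are either all $N(0,s^2)$ or all uniform on $\{-s,s\}$. Let $V$ be a random vector of the same dimension, depending on $\xi$ in any manner, that takes values in a fixed set $F$ of at most $m$ points. Then
\[
\ee(\xi\cdot V)\le s\bigl(2\log m\cdot\ee\|V\|^2\bigr)^{1/2}\, .
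\]
\end{lmm}
\begin{proof}
Take $\theta>0$. For a fixed vector $w$ we have $\ee(e^{\theta\xi\cdot w})\le e^{\theta^2s^2\|w\|^2/2}$. This is an equality in the Gaussian case, and follows from $\cosh t\le e^{t^2/2}$ in the other. Hence
\[
\ee\bigl(e^{\theta\xi\cdot V-\theta^2s^2\|V\|^2/2}\bigr)\le\sum_{w\in F}\ee\bigl(e^{\theta\xi\cdot w-\theta^2s^2\|w\|^2/2}\bigr)\le m\, .
\]
By Jensen's inequality, $\ee(\xi\cdot V)\le\theta^{-1}\log m+\theta s^2\,\ee\|V\|^2/2$. Take the infimum over $\theta>0$.
\end{proof}

\end{document}
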